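\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Hausdorff dimension of $M\setminus L$ near Freiman's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\subset M$ be the Lagrange and Markov spectra, and let $c_F$ be the origin of Hall's ray. We determine the Hausdorff dimension of the top part of $M\setminus L$: it equals the dimension $D(c_F)=0.70\dots$ of the set of irrationals whose Lagrange value is smaller than $c_F$. In particular, $HD(M\setminus L)\geq D(c_F)$.

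The upper bound comes from a structure theorem. Near $c_F$, and also between $\sqrt{12}$ and $3.82$, every sequence realizing a point of $M\setminus L$ is eventually periodic on one side.
\end{abstract}
\maketitle

\section{Introduction}

The Lagrange value of an irrational $\alpha$ is $\ell(\alpha)=\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$, and the \emph{Lagrange spectrum} $L$ is the set of finite values of $\ell$. For $a\in(\mathbb N^*)^{\mathbb Z}$, put
$$\lambda_i(a)=[a_i;a_{i+1},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(a)=\sup_i\lambda_i(a).$$
The \emph{Markov spectrum} $M$ is the set of finite values of $m$. Each point of $M$ has the form $m(a)=\lambda_0(a)$, and $L$ is the closure of the set of values of $m$ on periodic sequences \cite{CF}.

Freiman discovered that $M\neq L$ \cite{Fr68}. He also proved that $[c_F,\infty)\subset L$ and $M\cap(\nu_F,c_F)=\emptyset$, where
\begin{align*}
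c_F&=\lambda_0(\ov{121313}\,22344^*3211\,\ov{313121})=4.527829566\dots,\\
\nu_F&=\lambda_0(\omega)=4.527829538\dots,\qquad \omega:=\ov{323444}\,313134^*313121133\,\ov{313121}
\end{align*}
(see \cite{Fr75}, \cite{JMM}, \cite{Ya}). The asterisk marks position $0$.

Matheus and Moreira \cite{MM} showed that $(M\setminus L)\cap(3.7,3.71)$ has Hausdorff dimension larger than $0.53128$, and that $HD(M\setminus L)<0.986927$. With Pollicott and Vytnova \cite{MMPV}, they later obtained $0.537152<HD(M\setminus L)<0.796445$. A portion of $M\setminus L$ near $3.938$, found by Jeffreys, Matheus and Moreira \cite{JMM}, gives the heuristic lower bound $0.593$. The largest elements of $M\setminus L$ reported in \cite{EMM} lie near $3.942$.

\subsection{Statement of the main results}

Let $D(t)=HD\{\alpha:\ell(\alpha)<t\}$. Moreira \cite[Theorem 1]{Mo} proved that $D$ is continuous. It is constant on every open interval disjoint from $L$, so $D(\nu_F)=D(c_F)$.

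\begin{theorem}\label{t.1}
For every $t\in[4.5276,\nu_F)$,
$$HD\big((M\setminus L)\cap(t,\infty)\big)=D(c_F).$$
In particular, $HD(M\setminus L)\geq D(c_F)$. Moreover, $0.7032\leq D(c_F)<0.71$.
\end{theorem}

\begin{remark}
Yamada \cite{Ya} gave a computer-assisted proof that $L$ contains the interval $[4.52173315,4.52762938]$. Hence $4.5276$ can be replaced by $4.522$.
\end{remark}

The second result computes the dimension one gap at a time.

\begin{theorem}\label{t.2}
Let $J$ be an open interval disjoint from $L$ and contained in $(\sqrt{12},3.82)$ or in $(4.5276,c_F)$.
\begin{itemize}
\item[(a)] If $m(a)=\lambda_0(a)\in J$, then $a$ is eventually periodic on at least one side.
\item[(b)] Either $M\cap J$ is countable, or $HD(M\cap J)=D(t)$ for $t\in J$.
\end{itemize}
\end{theorem}

This nearly matches the lower bound of \cite{MM} near $3.7$:

\begin{corollary}\label{c.low}
$HD\big((M\setminus L)\cap(\sqrt{12},3.82)\big)<0.574$.
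\end{corollary}

\begin{remark}
We expect that $HD(M\setminus L)=D(c_F)$, but we do not prove it: we give no new upper bound on $[3,\sqrt{12}]$ or on $[3.82,4.522]$. Still, the points of $M\setminus L$ realized by a sequence with an eventually periodic side form a set of dimension exactly $D(c_F)$, as the proofs show. So no construction of Freiman's type can improve our lower bound.
\end{remark}

\subsection{Ideas behind the proof of Theorem \ref{t.1}}

We follow the scheme of local uniqueness and replication from \cite{MM}, which goes back to Freiman and Flahive. Here it must be run for infinitely many words, in a region where sums of the relevant Cantor sets tend to contain intervals.

The two periodic ends of $\omega$ are extremal, and their multipliers are multiplicatively independent. These facts were used in \cite{JMM} and \cite{EMM} to produce gaps and boundary points of $M$ near $\nu_F$. We use them to fold both ends of $\omega$ into palindromes whose sizes have a prescribed ratio. For a suitable ratio, the resulting periodic sequence $P$ is locally unique.

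Since $P$ is symmetric, leaving it costs the same on the left and on the right. We therefore join finite pieces of $P$ into an asymmetric periodic sequence $Q$, whose local uniqueness follows from the rigidity of $P$. Leaving $Q$ is cheaper on the right than on the left, and this produces points of $M\setminus L$.

\subsection{Ideas behind the proof of Theorem \ref{t.2}}

If a past has two continuations, any continuation between them respects the constraints coming from that past. In \cite{MM}, one looks for an intermediate continuation in a fixed symmetric subshift; see also the connections between subhorseshoes in \cite{MV}. We use instead an endpoint of the gap between the two continuations. In our ranges this endpoint is always available and leads to one fixed periodic sequence. This removes the contribution of the ``Cantor sets of the gaps'' of \cite{MM} and \cite{MMPV}.

\subsection{Organization of the article}

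Section \ref{s.pre} collects elementary estimates. Sections \ref{s.uni}, \ref{s.rep} and \ref{s.gaps} construct gaps of $L$ near $\nu_F$ which meet $M$ in uncountable sets. Section \ref{s.key} contains the lemma on continuations, and Section \ref{s.end} completes the proofs. The numerical bounds on $D(c_F)$ are in Appendix \ref{s.num}.

\section{Some preliminaries}\label{s.pre}

Write $\Sigma_t=\{a:m(a)\leq t\}$. The numbers
$$z_j(a)=[0;a_{j+1},a_{j+2},\dots],\qquad r_j(a)=[0;a_j,a_{j-1},\dots]$$
are the \emph{tails} of $a$. For a word $u=u_1\dots u_n$, let $|u|=n$, let $u^T$ be its transpose, and let $\K u$ be the denominator of $[0;u]$. With $r=[0;u^T]$, we have
\begin{equation}\label{e.diff}
[0;u_1,\dots,u_n+z']-[0;u_1,\dots,u_n+z]=\frac{(-1)^n}{\K u^2}\cdot\frac{z'-z}{(1+rz)(1+rz')}.
\end{equation}
For a digit $d$, we also have
\begin{equation}\label{e.prod}
\K{udv}=\K u\K v\,(d+[0;u^T]+[0;v]),\qquad \K{uu^T}=\K u^2(1+r^2).
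\end{equation}
Two infinite continued fractions with digits at most $4$ and longest common prefix $u$ are at distance $\asymp\K u^{-2}$.

\begin{lemma}\label{l.forb}
Let $a\in\Sigma_{c_F}$. Its digits are at most $4$. It contains none of
$$41,\quad 42,\quad 433,\quad 434,\quad 3432,\quad 444321,\quad 444322$$
or their transposes, and it contains $31313$ only inside $4313134$. A tail beginning with $d$ lies in $T_d$, where
\begin{gather*}
T_1=[0.5582,0.7913],\qquad T_2=[0.3582,0.4418],\\
T_3=[0.2638,0.3094],\qquad T_4=[0.2327,0.2363].
\end{gather*}
A tail beginning with $31313$ lies in $[0.26384,0.26385]$. The other tails beginning with $31$ lie in $[0.26393,0.28105]$, and the remaining tails in $T_3$ are at least $0.29055$.
\end{lemma}

\begin{proof}
The words $41$ and $42$ give a value larger than $4+\frac13+\frac15$. So all tails lie between $1/(4+1/3.2)>0.2318$ and $[0;\ov{1,3}]<0.7913$. Then $433$ and $434$ give more than $4+0.3018+0.2318$, and $3432$ gives more than $4+0.2637+0.2905$. A tail next to a $4$ is smaller than $c_F-4.2318$, which yields $T_4$. Next, $444321$ and $444322$ give more than $4+0.2360+0.2920$. If a neighbour of $31313$ is not $4$, the middle digit gives at least $5-1/4.2327-1/4.2637>4.529$. The other intervals follow by substitution.
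\end{proof}

Set
$$A=313121,\qquad B=444323.$$
The \emph{high} positions of $\ov A$ are those carrying $2$ or $3$. The high positions of $\ov B$ are those carrying $2$ or an outer digit of $444$. In both cases, every second position is high. Both periodic sequences are invariant under transposition, up to a shift.

\begin{lemma}\label{l.wall}
Let $a\in\Sigma_{c_F}$.
\begin{itemize}
\item[(a)] A tail following a digit $1$ or $2$ is at most $[0;1,\ov A]<0.7912$.
\item[(b)] A tail beginning with $3$, but not with $31313$, is at least $[0;\ov A]$.
\item[(c)] A tail following $44$ is at least $[0;4,3,2,3,\ov B]$.
\item[(d)] Suppose that $a$ follows $\ov A$ or $\ov B$ for at least six digits and then leaves it. The first different digit is smaller if its position is high, and larger otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Each item follows by choosing alternately the largest and the smallest digit allowed by Lemma \ref{l.forb}. After $1$ the largest digit is at most $3$. After $3131$ it is $2$, unless this word follows a $4$. After $234$ only $4$ is allowed. After $444$ the smallest digit is $3$, after $4443$ the largest is $2$, and after $44432$ the smallest is $3$.
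\end{proof}

\begin{lemma}\label{l.safe}
Let $a\in\{1,2,3,4\}^{\mathbb Z}$, and suppose that all neighbours of a $4$ are $3$ or $4$. Then $\lambda_0(a)<4.5276$ in the following cases:
\begin{itemize}
\item $a_0\leq3$ and $a_0$ is not the middle digit of $31313$;
\item up to transposition, $a$ contains $44^*4$, $44^*31$ or $44^*323$.
\end{itemize}
Moreover, $\lambda_0(a)<4.5278$ if $a$ contains $44313^*1343$.
\end{lemma}

\begin{proof}
All tails lie in $(0.2318,0.79129)$. The three bounds are $3+0.73624+0.79129$, then $4+0.236306+0.291291$, and finally $5-0.236054-0.236153$.
\end{proof}

\section{Local uniqueness near $\nu_F$}\label{s.uni}

\subsection{The sequence realizing $\nu_F$}

Write $\nu_F=4+x_F+y_F$, where
$$x_F=r_{-1}(\omega)=0.2638460\dots,\qquad y_F=z_0(\omega)=0.2639835\dots.$$
The next lemma belongs to the analysis of Freiman's gap (compare \cite{Fr75}, \cite{JMM}). We include a proof.

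\begin{lemma}\label{l.omega}
If $m(a)=\lambda_0(a)=\nu_F$, then $a=\omega$ or $a=\omega^T$.
\end{lemma}

\begin{proof}
If $a_0\leq 3$, then $a$ contains $4313^*134$. If this extends to $44313^*1344$, then $\lambda_0(a)>5-2\cdot0.236069>\nu_F$. Otherwise $\lambda_0(a)<4.5278$ by Lemma \ref{l.safe}. So $a_0=4$, and its neighbours are not both $4$. Put $x=r_{-1}(a)$ and $y=z_0(a)$.

Suppose that $a$ contains $44^*3$. By Lemmas \ref{l.forb} and \ref{l.safe}, $y$ begins with $322$ or $321$, and $x=1/(4+y')$ with $y'\in T_3$. If $y$ begins with $322$, then $x+y<0.234531+0.293295$, which is too small. So $y$ begins with $321$, whence $y>0.294907$ and $y'>0.2932$. If $y'$ begins with $322$, Lemma \ref{l.wall}(a),(b) gives $\lambda_0(a)\geq c_F$. So $y'$ begins with $321$ too, and this forces $y>0.2949956$. The inequality $\lambda_{-1}(a)\leq\lambda_0(a)$ gives $y'\leq y$, hence $y<0.295001$. Therefore
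$$y=[0;3,2,1,1,3+w]=\frac{18+5w}{61+17w}\quad\text{with }0.32<w<0.354.$$
No tail lies in this interval.

Thus $a$ contains $34^*3$, and we may assume $x\leq y$. Then $x<0.26393$, so $x$ begins with $313134$. Write
$$x=\frac{81+19w}{307+72w},\qquad y=[0;3,1,3,1,2,1,1,3+z]=\frac{118+33z}{447+125z},$$
where $w$ is the tail after $313134$. The bound at this last $4$ shows that $w\in T_4$ or $w\in[0.26384,0.26399]$. In the second case $x-x_F\in[2.6,2.7]\cdot10^{-7}$. Then $0.24<z<0.25$, which is impossible for a tail. In the first case $0\leq x_F-x<4\cdot10^{-8}$ by Lemma \ref{l.wall}(c), so $[0;3,\ov A]\leq z<0.32$. As $334$ is forbidden, Lemma \ref{l.wall}(b) gives $z\leq[0;3,\ov A]$. Hence $y=y_F$ and $x=x_F$.
\end{proof}

\subsection{Displacements}

Consider the following sequences, indexed so that the bar lies between positions $0$ and $1$:
\begin{align*}
\beta_1&=\ov{323444}\,31313\,|\,4\,313121133\,\ov A,&\beta_3&=\ov{121313}\,4\,|\,4\,\ov A,\\
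\beta_2&=\ov{121313}\,331121313\,|\,4\,31313\,\ov B,&\beta_4&=\ov{444323}\,44\,|\,44\,\ov{323444}.
\end{align*}
Thus $\beta_1$ and $\beta_2$ are shifts of $\omega$ and $\omega^T$.

A \emph{perturbation} of $\beta=\beta_i$ is a sequence $b\in\Sigma_{c_F}$ which agrees with $\beta$ on some half-line $(-\infty,j]$. Put $r_j=r_j(\beta)$, $z_j=z_j(\beta)$ and $z'=z_j(b)$. The \emph{displacement} of $b$ is
$$\Delta=\frac{g_j\,(z'-z_j)}{(1+r_jz_j)(1+r_jz')},\qquad\text{where } g_0=1,\quad g_j=-r_j^2\,g_{j-1}.$$
By \eqref{e.diff}, $\Delta$ is the limit of $(-1)^{|u|}\K u^2(z_{-|u|}(b)-z_{-|u|}(\beta))$, as $u$ runs through longer and longer words of $\beta$ ending at the bar. So it does not depend on $j$.

\begin{lemma}\label{l.table}
Let $\Delta_i$ be the displacement of a perturbation of $\beta_i$.
\begin{itemize}
\item[(a)] If $\Delta_2+\kappa\Delta_1=0$ with $1.580\leq\kappa\leq1.581$, then both perturbations keep all digits up to and including the $4$ after the bar.
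\item[(b)] If $\Delta_3+1.258\,\Delta_4=0$, then $\Delta_3=\Delta_4=0$.
\end{itemize}
\end{lemma}

\begin{proof}
A perturbation of $\beta_1$ or $\beta_2$ which keeps the digits in (a) has $|\Delta|<0.003$. The other possibilities near the bar, given by Lemmas \ref{l.forb} and \ref{l.wall}, are listed below. The values $g_j,r_j,z_j$ are rounded, and the last column is rounded outwards.
{\small
$$\begin{array}{c|r|r|c|c|c|c}
&j&g_j&r_j&z_j&z'&\Delta\\ \hline
\beta_1&-5&-5850.0&0.236059&0.263846&[0.26393,0.28105]&[-89,-0.4]\\
&&&&&[0.29055,0.29129]&[-141.5,-137]\\
&&&&&T_4&[143.6,163]\\
&-6&104982&0.236237&0.234530&T_3&[2740,6950]\\
&-8&3.464\cdot10^7&0.291283&0.236063&\geq0.2638&\geq8.3\cdot10^5\\ \hline
\beta_2&-4&617.34&0.389760&0.790086&[0.79015,0.7912]&[0.02,0.41]\\
&&&&&[0.2638,0.78887]&[-226,-0.4]\\
&-5&-4063.8&0.565679&0.358412&[0.29055,0.3094]&[140.9,197]\\
&&&&&[0.2638,0.28105]&[225,279]\\
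&&&&&T_1&[-1011,-512]\\
&-6&12700&0.767786&0.736154&T_2\cup T_3&[-3190,-1780]\\
&-7&-21543&0.302446&0.575986&T_2\cup T_3&\geq2170\\
&-8&2.355\cdot10^5&0.306379&0.279643&T_1\cup T_2&\geq15000\\
&-9&-2.509\cdot10^6&0.263932&0.304911&T_1\cup T_2&[-9.4,-1.1]\cdot10^5\\
&&&&&T_4&\geq1.4\cdot10^5\\ \hline
\beta_3&1&-0.055769&0.236154&0.263932&[z_1,0.3094]&[-0.003,0]\\
&&&&&[0.26384,0.26385]&[4,5]\cdot10^{-6}\\
&&&&&T_4&[0.0013,0.0016]\\
&0&1&0.234525&0.234525&T_3&[0.026,0.067]\\
&-1&-18.181&0.263932&0.236154&[0.2638,0.7913]&[-7.9,-0.4]\\ \hline
\beta_4&2&0.0031054&0.236069&0.291283&[0.29055,z_2]&[-2.1,0]\cdot10^{-6}\\
&&&&&[0.2327,0.28105]&[-17,-2.7]\cdot10^{-5}\\
&1&-0.055724&0.236059&0.233031&T_3&[-0.004,-0.0015]\\
&0&1&0.236237&0.236237&T_3&[0.024,0.065]\\
&-2&329.97&0.291283&0.236069&\geq0.2638&\geq7.9
\end{array}$$}
The rows $j=-7$ for $\beta_1$ and $j=-1$ for $\beta_4$ are absent because $234$ must be followed by $4$.

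A perturbation which starts further to the left has positive displacement, by Lemma \ref{l.wall}(d). It lies outside the cylinder containing the listed possibilities, so its displacement is larger than theirs.

Multiply the ranges for $\beta_1$ by $-\kappa$. They fall into
$$(-\infty,-1.3\cdot10^6]\cup[-11000,-4300]\cup[-258,-226.8]\cup[0.6,140.8]\cup[216,224].$$
This set contains no displacement for $\beta_2$. Also, all listed displacements for $\beta_2$ have modulus larger than $0.003\kappa$. This proves (a).

Multiply the ranges for $\beta_4$ by $-1.258$. They fall into
$$(-\infty,-9.9]\cup[-0.082,-0.03]\cup[0,2.7\cdot10^{-6}]\cup[3\cdot10^{-5},3\cdot10^{-4}]\cup[0.0018,0.0051].$$
The only displacement for $\beta_3$ in this set is $0$. This proves (b).
\end{proof}

\subsection{A symmetric periodic sequence}

Define
$$U=313121133\,A^n\,3134,\quad V=31313\,B^k\,44,\quad E=UU^T,\quad F=VV^T.$$
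Up to positive constant factors, $\K U$ and $\K V$ are asymptotic to $(43+2\sqrt{462})^n$ and $(987+2\sqrt{243542})^k$. The two bases are units of different real quadratic fields, so their logarithms have irrational ratio. We can therefore fix a sequence of pairs $(n,k)$ tending to infinity with
$$\K U^2/\K V^2\longrightarrow1.258.$$
All asymptotic notation in Sections \ref{s.uni}--\ref{s.gaps} refers to this sequence, and $n$ is assumed large. Since $[0;U^T]\to0.234525\dots$ and $[0;V^T]\to0.236237\dots$, formula \eqref{e.prod} gives
$$\K E^2/\K F^2\longrightarrow\kappa=1.5801\dots.$$

Put $q=\K E$ and let
$$P=\ov{4^*E\,4\,F}.$$
We call the two displayed digits $4$, and their translates, the \emph{nodes} of $P$. As $E$ and $F$ are palindromes, $\lambda$ takes the same value $t_P$ at all nodes. We have $t_P\to\nu_F$.

\begin{proposition}\label{p.P}
Suppose that $m(a)=\lambda_0(a)=t_P+o(q^{-2})$. Then, up to transposition, $a=\dots4F4^*E4\dots$.
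\end{proposition}

\begin{proof}
Suppose that this fails along a subsequence. By Lemma \ref{l.omega} and compactness, we may assume after transposing that $a\to\omega$. Put
$$X=r_{-1}(a)-r_{-1}(P),\qquad Y=z_0(a)-z_0(P).$$
Then $X+Y=o(q^{-2})$, while $\max(|X|,|Y|)$ is at least a constant times $q^{-2}$. So $X/Y\to-1$. Hence $a$ leaves $P$ on both sides of the origin, after words whose denominators are comparable, tend to infinity, and are $O(q)$.

Recall that $\K U\asymp\K V$ and $\K E\asymp\K F$. After passing to a subsequence, one of four cases holds.

\emph{The departures lie in $U$ and $V$, at distances tending to infinity from their ends.} The high positions there are even. By Lemma \ref{l.wall}(d), $X$ and $Y$ are both negative, which is impossible.

\emph{The departures lie in $U^T$ and $V^T$, at distances tending to infinity from their ends.} Now the high positions are odd, so $X$ and $Y$ are both positive. This is also impossible.

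\emph{The departures are at bounded distance from the middles of $E$ and $F$.} The words $U$ and $V$ have odd length. In the limit we obtain perturbations of $\beta_3$ and $\beta_4$ with nonzero displacements and $\Delta_3+1.258\Delta_4=0$. This contradicts Lemma \ref{l.table}(b).

\emph{The departures are at bounded distance from the neighbouring nodes.} In the limit we obtain perturbations of $\beta_2$ and $\beta_1$ with $\Delta_2+\kappa\Delta_1=0$. At least one of them starts at or before the node. This contradicts Lemma \ref{l.table}(a).
\end{proof}

\section{Replication mechanism}\label{s.rep}

We shall use the same argument twice, so we state it in general terms. A \emph{chain} is a periodic sequence $R=\dots4G_{-1}4G_04G_14\dots$, depending on $n$ and with digits at most $4$, in which the displayed digits $4$ are called nodes. We require the following.
\begin{itemize}
\item The words $G_i$ have even length, $G_{i+2}=G_i$, and $\K{G_0}\asymp\K{G_1}\to\infty$.
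\item $\lambda$ takes the same value $t_R$ at all nodes.
\item Seen from any node, $R$ tends to $\omega$ or to $\omega^T$. The node has \emph{type} $+$ or $-$ accordingly.
\end{itemize}
Put $q_R=\K{G_0}$ and $\eps_R=(\nu_F\K{G_0}\K{G_1})^{-2}$. For instance, $P$ is a chain whose nodes alternate in type.

A \emph{run} of $R$ in $a$ is a maximal block on which $a$ agrees with a given shift of $R$ and whose finite ends are nodes. Suppose that a run has a last node $p$, followed in $R$ by the word $G$. Write $z_p(a)=[0;G,\xi]$ and $z_p(R)=[0;G,\xi_R]$ with $\xi,\xi_R$ real. The \emph{exit parameter} is
$$\Delta=\K G^2\big(z_p(a)-z_p(R)\big)=\frac1{\xi+r}-\frac1{\xi_R+r},\qquad r=[0;G^T].$$
If $\Delta$ is bounded, \eqref{e.diff} shows that for any word $W$ ending with $G$,
\begin{equation}\label{e.exit}
[0;W,\xi]-[0;W,\xi_R]=(-1)^{|W|}\K W^{-2}(\Delta+o(1)).
\end{equation}
In particular, the exit contributes $(-\Delta+o(1))\eps_R$ to $\lambda$ at the node before $p$. Exits on the left are defined by transposition.

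Let $\gamma=1+1/[0;\ov A]=4.78886\dots$ and
$$\delta=\frac1{\nu_F}+\frac1{\gamma-x_F},\qquad\delta'=\frac1{\nu_F}+\frac1{\gamma-y_F}.$$
Since $x_F<y_F$, we have $0.44<\delta<\delta'<0.45$. Fix $\delta''\in(\delta,\delta')$.

\begin{lemma}\label{l.run}
Suppose that $m(a)\leq t_R+\delta''\eps_R$, and consider a run of $R$ in $a$ with at least three nodes.
\begin{itemize}
\item[(a)] If the run has a last node, the next node of $R$ has type $+$. If it has a first node, the previous node of $R$ has type $-$. Each exit parameter lies in $[-0.45,-0.44]$.
\item[(b)] At each node of the run other than the first two and the last two, $\lambda=t_R+o(\eps_R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_+=z_p(a)-z_p(R)$ if there is a last node $p$, and $e_+=0$ otherwise. Define $e_-$ in the same way on the left. By maximality, a nonzero $e_\pm$ has modulus at least a constant times $q_R^{-2}$.

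At each node of the run, $\lambda-t_R$ is the sum of a contribution from $e_+$ and one from $e_-$. By \eqref{e.diff}, moving one node inwards multiplies a contribution by a negative factor of order $q_R^{-2}$.

At the last node, $\lambda-t_R=e_++O(q_R^{-4})$. So $e_+\leq0$, and similarly $e_-\leq0$. At the node before the last, $e_+$ contributes a positive amount of order $q_R^{-2}|e_+|$. There $e_-$ contributes a positive amount if the run has three nodes, and $O(q_R^{-4}|e_-|)$ otherwise. Applying this to the larger of $|e_+|$ and $|e_-|$ gives $e_\pm=O(q_R^{-2})$. This proves (b), and shows that the exit parameters are bounded and negative.

Consider an exit on the right. Since $\Delta<0$, either $\xi>\xi_R>4$ or $\xi+r<0$. In the first case $a$ would continue with $G4$, contrary to maximality. So $\xi+r<0$. The word $G$ ends with $3$, and
\begin{equation}\label{e.flip}
3+1/\xi=[2;1,-\xi-1].
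\end{equation}
If $-\xi>\gamma$, then $a$ would contain a digit $2$ followed by a tail larger than $[0;1,\ov A]$, contrary to Lemma \ref{l.wall}(a). Hence $-\gamma\leq\xi<-r$, and
$$-\Delta\geq\frac1{\nu_F}+\frac1{\gamma-r}-o(1).$$
The right side tends to $\delta$ if the missing node has type $+$, and to $\delta'$ if it has type $-$. On the other hand, the bound on $\lambda$ at the node before the last gives $-\Delta\leq\delta''+o(1)$. This proves (a) on the right. Transposition exchanges the types and gives the statement on the left.
\end{proof}

For a word $G$ ending with $3$, let $G'$ be obtained by replacing this last digit by $21$. Then $\K{G'}=\K G$. By \eqref{e.flip}, if the missing node has type $+$, an exit beginning with $G'A^h$, where $h\to\infty$, has parameter $-\delta+o(1)$.

\section{Gaps of $L$ meeting $M$ near $\nu_F$}\label{s.gaps}

Let $A_j=A^j313$, a palindrome of odd length. Put $h=\lfloor\sqrt n\rfloor$ and $s=\lfloor5n/2\rfloor$, and define
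$$Q=\ov{4E4F4E4F4E4F4^*E4\;F'\,A_hA_sA_{2h}\,(F')^T}.$$
The period $N$ is odd. Each period contains a run of $P$ with eight nodes, and the origin is the seventh node of one such run. By \eqref{e.exit},
\begin{equation}\label{e.tQ}
t_Q:=\lambda_0(Q)=t_P+(\delta+o(1))\eps_P.
\end{equation}
We also regard $Q$ as a chain, whose nodes are the multiples of $N$. All of these have type $+$. We write $G=Q_1\dots Q_{N-1}$ for the word between them.

Say that a position $j>0$ has \emph{depth} $d$ if $\K{Q_1\dots Q_j}=q^{d+o(1)}$. The first copy of $A_s$ extends from depth $2$ to depth $3.25$. The nodes $p_1,\dots,p_8$ of the following run of $P$ have depths $4.25,5.25,\dots,11.25$. Here $p_i\equiv i\pmod2$ and $p_7=N$. In particular, $\eps_Q=q^{-41+o(1)}$.

Depth $3$ falls well inside $A_s$. Depth $5$ falls well inside the word $U^T$ preceding $p_2$. In both places $Q$ follows $\ov A$ with even high positions. By Lemma \ref{l.wall}(d):
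\begin{equation}\label{e.max}
\text{if $a\in\Sigma_{c_F}$ first leaves $Q$ on the right at depth $3$ or $5$, then $z_0(a)<z_0(Q)$.}
\end{equation}

\begin{proposition}\label{p.Q}
Suppose that $m(a)=\lambda_0(a)\in[t_Q,t_Q+\eps_Q]$. Then, up to transposition, $a$ agrees with $Q$ on $[-N,N]$.
\end{proposition}

\begin{proof}
By \eqref{e.tQ} and Proposition \ref{p.P}, the origin is an inner node of a run of $P$ in $a$. By Lemma \ref{l.run}(b), it is the second node or the last but one. After transposing, we assume the latter. By Lemma \ref{l.run}(a), it has type $+$, and the number $i\geq 1$ of nodes of the run to its left is even or infinite. Put
$$X=r_{-1}(a)-r_{-1}(Q),\qquad Y=z_0(a)-z_0(Q),$$
so that $X+Y=O(\eps_Q)$.

For finite $i$, the difference $r_{-1}(a)-r_{-1}(P)$ is negative and of order $q^{-2(i+1)}$. For $Q$ itself, $i=6$. If $i=2$ or $i=4$, then $Y$ is positive and of order $q^{-6}$ or $q^{-10}$. This contradicts \eqref{e.max}. Hence $i\geq6$, and $X,Y=O(q^{-14})$.

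It follows that $a$ agrees with $Q$ on $[0,p_3]$. Apply Lemma \ref{l.run} to the run of $P$ in $a$ which contains $p_1,p_2,p_3$. Either it contains $p_8$, or its first missing node on the right is $p\in\{p_5,p_7\}$. In the latter case, put $W=Q_1\dots Q_{p-1}$, a word of even length. Since $Q$ follows $P$ from $p$ to $p_8$, formula \eqref{e.exit} gives
\begin{equation}\label{e.X}
0.44-o(1)\leq\K W^2X\leq0.45+o(1).
\end{equation}

Suppose that $p=p_7$, so that $W=G$. Read from right to left around $-N$, the sequence $Q$ tends to $\beta_2$. Then \eqref{e.X} yields, in the limit, a perturbation of $\beta_2$ with displacement in $[0.44,0.45]$. The proof of Lemma \ref{l.table} shows that there is none.

Suppose that $p=p_5$. We have two decompositions
$$G=W\,4\,(E4F)=(E4F')\,3\,\widetilde W,$$
where the displayed $3$ is the first digit of $A_h$. By \eqref{e.prod}, $\K W/\K{\widetilde W}\in[\frac12,2]$. So, reading leftwards from the origin, $a$ leaves $Q$ at bounded distance from the end of $\widetilde W^T$. There $Q$ follows $\ov A$ with even high positions, and it does so until the end of $\widetilde W^T3121313$. Since $X>0$, Lemma \ref{l.wall}(d) forces $a$ to contain this whole word. Hence $X\leq72^{-2}\K{\widetilde W}^{-2}$, contrary to \eqref{e.X}.

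Thus $a$ agrees with $Q$ on $[0,p_8]$. Then $Y$, and therefore $X$, is $o(\K G^{-2})$. So $a$ also agrees with $Q$ on $[-N,0]$.
\end{proof}

\begin{proposition}\label{p.gap}
The interval $J_n=(t_Q,t_Q+\delta''\eps_Q)$ is disjoint from $L$ and contains uncountably many points of $M$.
\end{proposition}

\begin{proof}
For $\theta\in\{1,2\}^{\mathbb N}$, let
$$b_\theta=\ov{4G}\,4^*G\,4\,G'A^{2h}\theta.$$
Its last run of $P$ has six nodes, and the earlier ones have eight. We first bound $\lambda$ along $Q$ and $b_\theta$.

Away from the nodes of these runs, $\lambda<4.5278$ by Lemma \ref{l.safe}. At the end nodes of a run, $\lambda<t_P$. At the other nodes, except the second and the last but one, $\lambda=t_P+o(\eps_P)$. All these values are smaller than $t_Q$.

For the remaining nodes, put $\tau=4+r_{-1}(P)+[0;E,4,F',\ov A]$ and $\Lambda=(43+2\sqrt{462})^2$. After $A_h$, the sequence $Q$ has a $3$ at an even position, where $\ov A$ would have a $1$. So $t_Q-\tau$ is positive and of order $q^{-4}\Lambda^{-h}$; the far end of the run contributes only $O(q^{-10})$. A node whose nearby exit begins with $F'A^{2h}$ has value
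$$\tau+O(q^{-4}\Lambda^{-2h}+q^{-10})<t_Q.$$
Only the nodes of the chain $Q$ are left. Hence $m(Q)=t_Q$. In $b_\theta$, formula \eqref{e.exit} gives $\lambda_N<t_Q$ and $\lambda_0=t_Q+(\delta+o(1))\eps_Q$, while the earlier nodes have value $t_Q+o(\eps_Q)$. Therefore $m(b_\theta)=\lambda_0(b_\theta)\in J_n$, and these values are distinct for distinct $\theta$.

Finally, suppose that $J_n$ meets $L$. Then some periodic $a$ has $m(a)=\lambda_0(a)\in J_n$. By Proposition \ref{p.Q}, up to transposition, $a$ contains a run of $Q$ with at least three nodes. Since $Q$ has no node of type $-$, Lemma \ref{l.run}(a) shows that this run is infinite on the left. By periodicity $a=Q$, so $m(a)=t_Q\notin J_n$, a contradiction.
\end{proof}

\section{Key lemma towards Theorem \ref{t.2}}\label{s.key}

Let $t\in(\sqrt{12},3.82)$ and $C=12$, or let $t\in(4.5276,c_F)$ and $C=A$.

\begin{lemma}\label{l.key}
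Suppose that a left-infinite word $u$ has two continuations in $\Sigma_t$ with first digits $d<d'$. Then, for every $\eps>0$, it has a continuation in $\Sigma_{t+\eps}$ which ends with $\ov C$.
\end{lemma}

\begin{proof}
Put the first digit of the continuation at position $0$. For $i\leq0$, the value $\lambda_i$ is a monotone function of $\xi=[a_0;a_1,\dots]$. So $\lambda_i\leq t$ for all $i\leq0$ whenever $\xi$ lies between its values for the two given continuations. It suffices to find such a $\xi$ for which $\lambda_i\leq t$ also holds for $i>0$.

In the first range, the digits are at most $3$. The words $13$ and $31$ are forbidden, because $[3;1,\ov{1,3}]+[0;\ov{3,1}]>3.82$. Hence $d\leq2$, and every continuation beginning with $d$ has $\xi\leq[d;\ov{1,2}]$. The continuation $d\,\ov{12}$ is therefore intermediate, and it has $\lambda_i\leq\sqrt{12}$ for $i>0$.

In the second range, either $d\leq2$, or $d=3$ and $d'=4$. In the latter case $u$ ends with $3$ or $4$. We choose
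$$\begin{cases}
d\,1\,\ov A&\text{if }d\leq2,\\
\ov A&\text{if $d=3$ and $u$ ends with $3$},\\
44323\,\ov B&\text{if $d=3$ and $u$ ends with $4$}.
\end{cases}$$
These continuations are intermediate by items (a), (b) and (c) of Lemma \ref{l.wall}, respectively. By Lemma \ref{l.safe}, they have $\lambda_i<4.5276$ for $i>0$. In the third case, replace $\ov B$ by $B^j\ov A$ with $j$ large. This changes the values with $i\leq0$ by less than $\eps$, and Lemma \ref{l.safe} still applies for $i>0$.
\end{proof}

If two sequences share a long block, we can \emph{splice} them: follow the first up to the block and the second after it. Each value $\lambda_i$ of the result is close to the corresponding value of one of the two sequences. The error tends to $0$ uniformly as the block grows.

\begin{corollary}\label{c.key}
Let $\alpha=[0;a_1,a_2,\dots]$ be a non-quadratic irrational with $\ell(\alpha)\leq t$, and let $\eps>0$. There are $b,c\in\Sigma_{t+\eps}$ such that $b$ ends with $\ov C$, $c$ begins with $\ov C$, and each of them contains arbitrarily long blocks which occur infinitely often in $(a_j)$.
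\end{corollary}

\begin{proof}
Let $\Omega\subset\Sigma_t$ be the set of bi-infinite limits of shifts of $(a_j)$. It is infinite, because $(a_j)$ is not eventually periodic. By the Morse--Hedlund argument, $\Omega$ has words of every length with two extensions to the right. By compactness, some left-infinite word has two continuations in $\Omega$ with different first digits. Lemma \ref{l.key} now gives $b$. The same argument for the transpose of $\Omega$ gives $c$.
\end{proof}

\section{End of the proofs}\label{s.end}

\subsection{Proof of Theorem \ref{t.2}}

(a) Suppose that $t=m(a)=\lambda_0(a)\in J$ and that neither side of $a$ is eventually periodic. Apply Corollary \ref{c.key} to both sides, and splice far from the origin. We obtain a sequence $\ov C\,w\,\ov C$ whose Markov value is arbitrarily close to $t$. The same holds for the periodic sequence $\ov{wC^j}$ with $j$ large. Hence $t\in L$, a contradiction.

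(b) By (a), each point of $M\cap J$ is the sum of a quadratic irrational and a number $\alpha$ with $\ell(\alpha)\leq\inf J$. There are countably many quadratic irrationals, so $HD(M\cap J)\leq D(t)$ for $t\in J$.

Suppose that $M\cap J$ is uncountable. Then some $t=m(a)=\lambda_0(a)\in J$ comes from a sequence which is not eventually periodic on one side, say the right. Fix $t'\in J$ with $t'<t$, and put
$$\Theta=\{[0;\theta]:\ov C\,\theta\in\Sigma_{t'}\}.$$
Let $\alpha$ be non-quadratic with $\ell(\alpha)<t'$. Apply Corollary \ref{c.key} with a threshold in $J$ smaller than $t'$, and splice $c$ with the expansion of $\alpha$. This shows that $\alpha$ shares a tail with an element of $\Theta$. Hence $HD(\Theta)\geq D(t')=D(t)$.

Choose $\eps>0$ with $t'<t-3\eps$ and $t+2\eps\in J$. Corollary \ref{c.key} and splicing also give a left-infinite word $u$, extending $\dots a_{-1}a_0^*$, with $u\ov C\in\Sigma_{t+\eps}$ and $\lambda_0(u\ov C)>t-\eps$. For $j$ large and $[0;\theta]\in\Theta$,
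$$m(uC^j\theta)\in(t-2\eps,t+2\eps)\subset J.$$
To the right of the middle of $C^j$, all values $\lambda_i$ are at most $t'+\eps$. The same is true far to the left. Indeed, $a$ is eventually periodic there by (a), and the Markov value of its period lies in $L$, hence is at most $\inf J$.

So the supremum is attained in a finite set of positions independent of $\theta$. At each of them, $\lambda_i$ is a nonconstant M\"obius function of $[0;\theta]$. Therefore $HD(M\cap J)\geq HD(\Theta)\geq D(t)$. \qed

\subsection{Proof of Theorem \ref{t.1}}

The set $(4.5276,\infty)\setminus L$ is a countable union of open intervals contained in $(4.5276,c_F)$. Theorem \ref{t.2} gives the upper bound $D(c_F)$.

Fix $t<\nu_F$. Since $t_Q\to\nu_F$, the intervals $J_n$ of Proposition \ref{p.gap} lie in $(t,c_F)$ for large $n$. By Theorem \ref{t.2}(b) and the continuity of $D$,
$$HD\big((M\setminus L)\cap(t,\infty)\big)\geq HD(M\cap J_n)\geq D(t_Q)\longrightarrow D(\nu_F)=D(c_F).$$
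The numerical bounds are proved in Appendix \ref{s.num}. \qed

\subsection{Proof of Corollary \ref{c.low}}

By Theorem \ref{t.2}, the dimension is at most $D(3.82)$. If $\ell(\alpha)<3.82$, the expansion of $\alpha$ eventually has digits in $\{1,2,3\}$ and avoids $13$ and $31$. Pollicott and Vytnova \cite[\S4.1]{PV} proved that the corresponding Cantor set has dimension smaller than $0.574$. \qed

\appendix

\section{Numerical bounds for $D(c_F)$}\label{s.num}

The continued fractions with digits at most $4$ which avoid $14,41,24,42$ form a set of dimension smaller than $0.71$ \cite[\S4.1]{PV}. By the first estimate in the proof of Lemma \ref{l.forb}, this gives $D(c_F)<0.71$.

By Lemma \ref{l.safe}, $D(c_F)$ is at least the dimension of the set $S$ of continued fractions with digits in $\{1,2,3\}$ which avoid $31313$. We bound it by a standard counting argument for forbidden words.

The set of all continued fractions with digits in $\{1,2,3\}$ has dimension $d\in(0.70566,0.70567)$ \cite{He}. It is contained in $[0.2637,0.7913]$. Its conformal measure $\mu$ gives the cylinder of a word $u$ the mass
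$$\mu(u)=\K u^{-2d}\int(1+rz)^{-2d}\,d\mu(z),\qquad r=[0;u^T].$$
We only use words beginning with $2$, so that $0.26\leq r\leq0.794$.

For $i=1,2,3$, the probabilities $\pi_i=\mu(ui)/\mu(u)$ are proportional to $\int(i+r+z)^{-2d}d\mu(z)$. They decrease with $i$. Since $r+z\geq0.52$, we have $\pi_2/\pi_1\geq0.489$ and $\pi_3/\pi_2\geq0.623$. Hence $\pi_1\leq0.56$ and $\pi_3\geq0.169$. Their entropy is therefore at least that of $(0.56,0.271,0.169)$, which exceeds $0.978$. With $\eta=1-0.7032/d>0.003486$, we get
$$\sum_i\pi_i^{1-\eta}\geq1+0.978\,\eta>1.0034.$$
On the other hand,
$$\left(\frac{\mu(u31313)}{\mu(u)}\right)^{1-\eta}\leq\left(\frac{1+0.7913\,r}{77+20.3\,r}\right)^{1.4064}<0.0175^{1.4064}<0.0034.$$

Let $Z_j$ be the sum of $\mu(u)^{1-\eta}$ over the words of length $j$ which begin with $2$ and avoid $31313$, with $Z_j=0$ for $j\leq0$. The two estimates give
$$Z_{j+1}\geq1.0034\,Z_j-0.0034\,Z_{j-4}.$$
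By induction, $Z_j$ is nondecreasing. Since $\mu(u)^{1-\eta}\asymp\K u^{-2\cdot0.7032}$, the pressure of $S$ at the exponent $0.7032$ is nonnegative. Bowen's formula gives $HD(S)\geq0.7032$.

\begin{thebibliography}{MMPV}

\bibitem[CF]{CF} T. Cusick and M. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem[EMM]{EMM} H. Erazo, C. Matheus and C. G. Moreira, \emph{Boundary of the Lagrange and Markov spectra near Hall's ray}, arXiv:2611.27731.

\bibitem[Fr68]{Fr68} G. A. Freiman, \emph{Non-coincidence of the Markov and Lagrange spectra}, Mat. Zametki 3 (1968).

\bibitem[Fr75]{Fr75} G. A. Freiman, \emph{Diophantine approximation and the geometry of numbers (Markov's problem)}, Kalinin. Gosudarstv. Univ., 1975.

\bibitem[He]{He} D. Hensley, \emph{A polynomial time algorithm for the Hausdorff dimension of continued fraction Cantor sets}, J. Number Theory 58 (1996).

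\bibitem[JMM]{JMM} L. Jeffreys, C. Matheus and C. G. Moreira, \emph{New gaps on the Lagrange and Markov spectra}, J. Th\'eor. Nombres Bordeaux 36 (2024), 311--338.

\bibitem[MM]{MM} C. Matheus and C. G. Moreira, \emph{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. 95 (2020); arXiv:1803.01230.

\bibitem[MMPV]{MMPV} C. Matheus, C. G. Moreira, M. Pollicott and P. Vytnova, \emph{Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra}, Adv. Math. 409 (2022), 108693.

\bibitem[Mo]{Mo} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018).

\bibitem[MV]{MV} C. G. Moreira and C. C. Silva Villamil, \emph{Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum}, arXiv:2309.14646.

\bibitem[PV]{PV} M. Pollicott and P. Vytnova, \emph{Hausdorff dimension estimates applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian groups}, Trans. Amer. Math. Soc. Ser. B 9 (2022); arXiv:2012.07083.

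\bibitem[Ya]{Ya} K. Yamada, \emph{Intervals in the Lagrange and Markov spectra}, arXiv:2612.39774.

\end{thebibliography}

\end{document}
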